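\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Knot surgered elliptic surfaces for knots of large bridge number]
{Knot surgered elliptic surfaces without 1- and 3-handles for knots of arbitrarily large bridge number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the knot surgered elliptic surface $E(n)_K$ has a handle decomposition without 1- and 3-handles whenever $K$ is obtained from the unknot by proper rational tangle replacements along a trivial system of at most $n$ arcs. For every $n\geq1$, this class contains all two-bridge knots as well as knots of arbitrarily large bridge number. The same conclusion holds for the torus knots $T(p,q)$ with $\min\{p,q\}\leq 10n-2$, and hence for the Dolgachev surfaces $E(1)_{p,q}$ with $\min\{p,q\}\leq 8$.
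\end{abstract}

\maketitle

\section{Introduction}

The simplest handle decompositions of a closed 4-manifold have only 2-handles between the 0-handle and the 4-handle. A homotopy $\mathbb S^4$ or $\mathbb{CP}^2$ with such a decomposition is standard, so it is of interest to know which exotic 4-manifolds have one. The general question is Problem 4.18 of Kirby's list \cite{Kirby}.

\begin{problem}\label{problem}
Can a closed, simply connected, smooth 4-manifold always be built without 1-handles? Can it be built with neither 1- nor 3-handles?
\end{problem}

We study Problem~\ref{problem} for the manifold $E(n)_K$ obtained from the elliptic surface $E(n)$ by Fintushel--Stern knot surgery \cite{FS1} along a regular fiber.

Let $O$ be the unknot, $U$ a closed tubular neighborhood of $O$, and $U'$ the complementary solid torus. A tangle is \emph{trivial} if its arcs are parallel into the boundary through disjoint disks. Disjoint arcs $\alpha_1,\dots,\alpha_u$ with $2u$ distinct endpoints on $O$ form a \emph{trivial system} if they meet $U$ in $2u$ radii and meet $U'$ in a trivial tangle. A ball neighborhood of $\alpha_j$ meets $O$ in a trivial 2-string tangle. A \emph{proper rational replacement along $\alpha_j$} exchanges it for any trivial tangle joining the same pairs of endpoints (cf.\ \cite{ILM}). A crossing change is an example. Our first result is the following.

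\begin{thm}\label{thm:1}
Let $n\geq1$, and let $K$ be obtained from the unknot by proper rational replacements along a trivial system of at most $n$ arcs. Then $E(n)_K$ has a handle decomposition without 1- and 3-handles.

The knots obtained from a single arc include all two-bridge knots, and they include knots of arbitrarily large bridge number.
\end{thm}

Our second result concerns torus knots. It follows from a more general criterion, Theorem~\ref{thm:type}.

\begin{thm}\label{thm:2}
Let $n\geq 1$, and let $p,q\geq2$ be coprime with $\min\{p,q\}\leq10n-2$. Then $E(n)_{T(p,q)}$ has a handle decomposition without 1- and 3-handles.
\end{thm}

Let us compare these with earlier work. Akbulut \cite{Akbulut1} found infinitely many knots $K$ for which $E(1)_K$ needs neither 1- nor 3-handles. Monden and Yabuguchi \cite{MY} proved this for $E(n)_{T(2,2h+1)}$, by cutting a Lefschetz fibration of high genus into two halves and canceling the 1-handles of each half. Lee and Yun \cite{LY} extended their result to fibered two-bridge knots and to the Stallings knots, which have three bridges. For 1-handles alone, Tange \cite{Tange} treated all knots with bridge number $b(K)\leq 9n$, by placing one vanishing cycle of the elliptic fibration at each bridge. The results of \cite{MY,LY,Tange} all bound $b(K)$ in terms of $n$. Theorem~\ref{thm:1} involves no such bound, so it goes beyond them even for 1-handles.

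The logarithmic transforms $E(n)_{p,q}$ have a related history. Harer, Kas and Kirby \cite{HKK} expected $E(1)_{2,3}$ to need handles of odd index, and Gompf \cite{Gompf} suggested the same for all $E(n)_{p,q}$. Akbulut \cite{Akbulut2} removed the 1- and 3-handles of $E(1)_{2,3}$, and \cite{MY} covers $E(1)_{2,2h+1}$. Yasui \cite{Yasui}, Kusuda \cite{Kusuda} and Tange \cite{Tange} removed the 1-handles in further cases. Since $E(1)_{p,q}$ is diffeomorphic to $E(1)_{T(p,q)}$ \cite{FS2}, Theorem~\ref{thm:2} has the following consequence.

\begin{cor}
If $p,q\geq 2$ are coprime and $\min\{p,q\}\leq8$, then $E(1)_{p,q}$ has a handle decomposition without 1- and 3-handles.
\end{cor}

Both proofs use the idea of cutting into halves from \cite{MY} and the idea of moving vanishing cycles along $K$ from \cite{Tange}. The new step in Theorem~\ref{thm:1} is to let a section of $E(n)$, attached along the longitude of $K$, cancel a 1-handle that is not a meridian. The new step in Theorem~\ref{thm:2} is a handle slide that lets the same vanishing cycles serve against both the 1-handles and the 3-handles.

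We do not settle Problem~\ref{problem} for all $E(n)_K$. For fixed $n$, our knots have bounded tunnel number, and our results do not cover $E(1)_{9,10}$. We also do not know whether the diffeomorphism type of $E(n)_K$ determines $b(K)$.

Section~\ref{LF} collects facts on genus-one Lefschetz fibrations, and Section~\ref{Kirby} describes the handle moves we use. Section~\ref{EnK} gives two splittings of $E(n)_K$. The two theorems are proved in Sections~\ref{proof1} and~\ref{proof2}. Corners are rounded without comment.

\section{Basics of genus-one Lefschetz fibrations}\label{LF}

A reference for this section is \cite[Chapter 8]{GS}. Let $\mu$ be a circle, $F=\mu\times\mathbb S^1$ a torus, and $D$ a disk. A factorization of the identity of $F$ into $12n$ right-handed Dehn twists along essential curves determines a Lefschetz fibration $f\colon V\to D$. The manifold $V$ is obtained from $F\times D$ by attaching 2-handles along the vanishing cycles, placed in distinct fibers, with framing $-1$ relative to the fiber.

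By the classification of Kas and Moishezon, $V$ is the complement of a neighborhood of a regular fiber in $E(n)$. Moreover, every automorphism of the oriented torus bundle $\partial V\to\partial D$ extends to a diffeomorphism of $V$ \cite[Section 8.3]{GS}. In constructing $E(n)_K$, we may therefore choose both the factorization and the trivialization $\partial V=F\times\partial D$.

Put $a=\mu\times\{pt\}$ and $c=\{pt\}\times\mathbb S^1$.

\begin{lem}\label{lem:words}
\begin{enumerate}
\item Let $a_1,a_2$ be parallel copies of $a$ whose union separates two points $o_1,o_2\in F-c$. Then $(t_{a_1}t_ct_{a_2})^4$ is isotopic to the identity relative to $o_1$ and $o_2$.
\item The identity of $F$ is a product of $10n-1$ copies of $t_a$ and $2n+1$ right-handed twists along curves meeting $a$ once. The positions of the factors $t_a$ can be prescribed arbitrarily.
\end{enumerate}
\end{lem}

\begin{proof}
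Part (1) is the 3-chain relation \cite[Section 4.4]{FM}, with the two boundary circles capped by marked disks.

For (2), put $x=t_a$ and $y=t_c$. The relations $(xy)^6=1$ and $yxy=xyx$ give $(x^2yx)^3=1$. After conjugation this reads
\[
xyx^3yx^3yx^2=1 .
\]
Multiplying on the left by $y$ and using $yxy=xyx$ again gives
\[
y=xyx^4yx^3yx^2 .
\]
Starting from the first displayed word, substitute the second for one letter $y$, and do this $n-1$ times in all. The result has $10n-1$ letters $x$ and $2n+1$ letters $y$. The relation $t_at_v=t_{t_a(v)}t_a$ moves the letters $x$ to any desired positions, and it preserves the intersection number of $v$ with $a$.
\end{proof}

\section{Kirby diagrams}\label{Kirby}

\subsection{A Kirby diagram in a knot exterior}\label{exterior}

We call a 4-manifold a \emph{trace} if it consists of one 0-handle and some 2-handles. Suppose a closed 4-manifold is the union of two traces and a cobordism between them made of 2-handles, possibly none. Turning one trace upside down then gives a decomposition without 1- and 3-handles, as in \cite{MY}.

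To show that attaching 2-handles along a link produces a trace, we may slide and isotope its components. We may also \emph{discard} components at any stage, since their handles can be attached afterwards. We will end with the following form of handle cancellation, in which framings play no role.

\begin{lem}\label{lem:cancel}
Let $Z$ be obtained from a trace by attaching 1-handles with belt spheres $S_1,\dots,S_k$ and then 2-handles. Suppose that among the attaching circles there are $w_1,\dots,w_k$ such that $w_i$ meets $S_i$ transversely once and misses $S_j$ for $j>i$. Then $Z$ is a trace.
\end{lem}

\begin{proof}
Attach the first 1-handle, the handle along $w_1$, the second 1-handle, the handle along $w_2$, and so on. Each pair cancels, and only 2-handles remain.
\end{proof}

Let $Y=\mathbb S^3-\nu(K)$, where $\nu(K)$ is an open tubular neighborhood of a knot $K$, and let $I=[0,1]$. Suppose that $Y$ is obtained from a handlebody $H$ by attaching 2-handles. Then $Y\times I$ is obtained from $H\times I$ by attaching 2-handles within $\partial H\times I$. A cocore disk $\Sigma$ of $H$ gives the belt sphere $\partial(\Sigma\times I)$. A link in $\Int H\times\{1\}$ thus misses the attaching regions, and it meets this belt sphere exactly where it meets $\Sigma$.

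Our handlebodies come from the following standard fact.

\begin{lem}\label{lem:bridge}
Let $\mathbb S^3=W\cup W'$ be a Heegaard splitting such that $K\cap W'$ is a nonempty trivial tangle. Then $Y$ is obtained from $W-\nu(K)$ by attaching 2-handles along curves in $\partial W-\nu(K)$.
\end{lem}

\begin{proof}
The manifold $W'-\nu(K)$ is obtained from a collar of the annuli $W'\cap\partial Y$ by attaching 1-handles. Turn this decomposition upside down.
\end{proof}

\subsection{A handle slide seen upside down}

Let $C$ be a cobordism from $M_1$ to $M_2$ made of 2-handles attached along a link in $M_1$. For a component $h$, write $h^*\subset M_2$ for its belt circle. This is the attaching circle of the same handle when $C$ is turned upside down. The link of attaching circles and the link of belt circles have a common exterior.

\begin{lem}\label{lem:dual}
Let $h_1,\dots,h_m,e_1,\dots,e_k$ be distinct attaching circles. Let $\delta_1,\dots,\delta_m$ be disjoint arcs in the common exterior, with $\delta_j$ joining $h_j$ to some $e_{i(j)}$. For every $j$, slide $e_{i(j)}$ over $h_j$ along a band with core $\delta_j$. Then the new belt circle of $h_j$ is a band sum, along $\delta_j$, of $h_j^*$ and a parallel copy of $e_{i(j)}^*$.
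\end{lem}

\begin{proof}
After surgery on the $h_j$, the slides are undone by an isotopy. It pulls the parallel copy of $h_j$ across a meridian disk of the surgery solid torus, and then back along the band. This disk meets $h_j^*$ once. The isotopy therefore drags a finger of $h_j^*$ along $\delta_j$ and leaves it hooked around $e_{i(j)}$. The result is a band sum of $h_j^*$ with a meridian of $e_{i(j)}$, and this meridian is parallel to $e^*_{i(j)}$ in $M_2$.
\end{proof}

\section{Knot surgered elliptic surfaces}\label{EnK}

Identify $\partial Y$ with $\mu\times\partial D$ so that the two factors are a meridian and a Seifert longitude of $K$. Then $\partial Y\times\mathbb S^1=F\times\partial D$, and
\[
E(n)_K=(Y\times\mathbb S^1)\cup_{F\times\partial D}V .
\]
Divide $\mathbb S^1$ into two arcs $I_1,I_2$. Divide $\partial D$ into two arcs $J_1,J_2$ with common endpoints $\theta,\theta'$. We use $\theta$ as the base point for vanishing paths. In this section $K$ is arbitrary.

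\subsection{A splitting that uses two sections}

Take three concentric tori around $K$ in $\Int Y$. Let $L_n$ be the link consisting of $2n$ meridians on the innermost torus, a longitude $\ell$ on the middle torus, and $2n$ meridians on the outermost torus. We call these meridians \emph{inner} and \emph{outer}. An inner meridian encircles only $K$, while an outer one encircles both $K$ and $\ell$.

\begin{prop}\label{prop:halves}
The manifold $E(n)_K$ is a union of two manifolds along their common boundary. Each is obtained from $Y\times I$ by attaching 2-handles along $L_n\subset Y\times\{1\}$, followed by further 2-handles.
\end{prop}

\begin{proof}
Choose small disks $d_i\subset\mu\times\Int I_i$ with centers $o_i$. Construct $V$ from the word $(t_{a_1}t_ct_{a_2})^{4n}$, with all twists supported away from $d_1\cup d_2$. Then $V$ contains disjoint neighborhoods $d_i\times D$ of two sections. By Lemma~\ref{lem:words}(1), we can trivialize $\partial V$ so that they meet it in the sets $d_i\times\partial D$, with cores $\{o_i\}\times\partial D$.

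Cut $D$ along an arc $\gamma$ from $\theta$ to $\theta'$ into disks $D_i\supset J_i$, each carrying the word $(t_{a_1}t_ct_{a_2})^{2n}$. Put
\[
Z_1=(Y\times I_1)\ \cup\ \bigl(f^{-1}(D_1)-\Int d_2\times D_1\bigr)\ \cup\ (d_1\times D_2),
\]
and define $Z_2$ by exchanging the indices. Then $E(n)_K=Z_1\cup_\partial Z_2$. By symmetry it suffices to describe $Z_1$.

The second piece of $Z_1$ is $(F-\Int d_2)\times D_1$ with $6n$ 2-handles attached in fibers over $\gamma$. The third piece meets the other two in $d_1\times\partial D_2$. It is therefore a 2-handle attached along $\{o_1\}\times\partial D_2$.

Let $Y'=Y\cup_{\mu\times J_1}(\mu\times D_1)$. This is a copy of $Y$ with boundary $\mu\times\partial D_2$. The surface $F-\Int d_2$ is obtained from the annulus $\mu\times I_1$ by attaching one band, over which $c$ runs once. Hence $Z_1$ consists of $Y'\times I_1$, one 1-handle, and the $6n+1$ 2-handles just listed.

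Isotope $a_1$ and $a_2$ in $F-(d_1\cup d_2)$ into $\mu\times I_1$, where they lie on opposite sides of $d_1$. The $2n$ copies of $a_1$, the circle $\{o_1\}\times\partial D_2$, and the $2n$ copies of $a_2$ now lie at three successive levels of $\partial Y'\times I_1$. They are meridians, a longitude, and meridians, respectively. Pushing them into one end of $Y'\times I_1$ gives $L_n$. Attach these handles first. The 1-handle then cancels against one copy of $c$, and the other copies of $c$ give further 2-handles.
\end{proof}

\subsection{A splitting with a middle cobordism}\label{middle}

Fix $m\leq10n-3$. Choose proper arcs $\gamma_1,\gamma_2\subset D$ from $\theta$ to $\theta'$ that agree near their endpoints and otherwise cobound a disk $D_0$. Let $D_i$ be the disk between $\gamma_i$ and $J_i$, so that $D=D_1\cup D_0\cup D_2$. By Lemma~\ref{lem:words}(2), we can construct $V$ with the following two properties.

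\begin{itemize}
\item For $i=1,2$, the manifold $N_i=f^{-1}(D_i)$ has two singular fibers, whose vanishing cycles meet once. These cycles cancel the two 1-handles of $F\times D_i$, so $N_i$ is a trace.
\item The other $12n-4$ vanishing cycles lie in fibers over distinct points of $\Int\gamma_1$. In a trivialization $f^{-1}(\gamma_1)=F\times\gamma_1$ extending that of the fiber over $\theta$, the $m$ cycles nearest to $\theta$ are copies of $a$.
\end{itemize}

Call these $m$ cycles $h_1,\dots,h_m$, and call the other $12n-4-m$ cycles $e_1,e_2,\dots$. Put
\[
X_i=(Y\times I_i)\cup N_i \qquad (i=1,2).
\]
The two pieces of $X_i$ meet in $A_i\times I_i$, where $A_i=\mu\times J_i\subset\partial Y$. After inserting a collar, we have
\[
E(n)_K=X_1\cup C\cup X_2,
\]
where $C$ consists of the 2-handles along the $h_j$ and the $e_i$. The corresponding surgery changes $f^{-1}(\gamma_1)$ into $f^{-1}(\gamma_2)$ and leaves the rest of $\partial X_1$ unchanged. In particular, if $s_0$ is a common endpoint of $I_1$ and $I_2$, then $Y_0=Y\times\{s_0\}$ lies in both $\partial X_1$ and $\partial X_2$. We identify $Y_0$ with $Y$.

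The submanifolds $Y_0$ and $f^{-1}(\gamma_1)$ of $\partial X_1$ touch along the meridians $\mu\times\{\theta\}$ and $x_0=\mu\times\{\theta'\}$. Near these meridians, $\partial X_1$ is the product of $\mu$ with a disk. Each $h_j$ also has the form $\mu\times\{pt\}$. Multiplying suitable disjoint arcs by $\mu$, we obtain disjoint annuli $R_j\subset\partial X_1$ joining $h_j$ to meridians $x_j\subset\partial Y_0$ near $\mu\times\{\theta\}$. Their interiors miss $Y_0$ and all attaching circles of $C$.

The framing of $h_j$ differs by one from the framing given by $R_j$. Thus $R_j$ meets the boundary of the surgery solid torus in a longitude of that solid torus. It therefore also gives an annulus $R_j^*\subset\partial X_2$ joining $h_j^*$ to the same meridian $x_j$.

Let $\Omega\subset\partial X_1\cap\partial X_2$ be a small ball around a point of $x_0$. Arcs can pass from $Y_0$ into $f^{-1}(\Int\gamma_i)$ through $\Omega$.

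\begin{lem}\label{lem:planar}
Let $P\subset Y_0$ be a planar surface with boundary circles $x_0,y_1,\dots,y_k,z$. Suppose that $Y_0$ is obtained by attaching 2-handles to a product neighborhood $H=P\times[-1,1]$, away from the annulus $A=x_0\times[-1,1]\subset\partial Y_0$.

Let $w_1\cup\dots\cup w_k\subset\partial X_i$ be a link in which $w_j$ is a band sum of a curve in $P$ parallel to $y_j$ and a knot in $f^{-1}(\Int\gamma_i)$. Suppose that the cores of the bands run disjointly in $P$ to $x_0\cap\Omega$ and then stay in $\Omega\cup f^{-1}(\Int\gamma_i)$. Then attaching 2-handles to $X_i$ along this link gives a trace.
\end{lem}

\begin{proof}
Extend the cores of the bands to the $y_j$. Cutting $P$ along them gives an annulus with $z$ as one boundary circle. So there are disjoint arcs $\zeta_j\subset P$ from $y_j$ to $z$ that miss the bands. Cutting $P$ along the $\zeta_j$ gives a collar of $x_0$. Hence $H$ is a collar of $A$ with $k$ 1-handles attached, whose cocores are $\Sigma_j=\zeta_j\times[-1,1]$. The curve $w_j$ meets $\Sigma_j$ once and misses the other cocores.

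Apply an isotopy of $Y_0$, fixed near $\Omega$, that stretches $A$ until $A_i\subset\Int A$. The link meets $\partial Y_0$ only in $\Omega$, so it can be carried along.

Now the union of $N_i$ with $(\text{collar of }A)\times I_i$ is diffeomorphic to $N_i$, and is thus a trace. The manifold $X_i$ is obtained from it by attaching 1-handles with belt spheres $\partial(\Sigma_j\times I_i)$, and then 2-handles. These belt spheres and the attaching regions of these 2-handles miss $\Omega\cup f^{-1}(\gamma_i)$. Lemma~\ref{lem:cancel} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{proof1}

The theorem rests on two lemmas.

\begin{lem}\label{lem:key}
Let $K$ be obtained from the unknot by proper rational replacements along a trivial system of $u$ arcs, where $1\leq u\leq n$. Then attaching 2-handles to $Y\times I$ along $L_n$, with any framings, gives a trace.
\end{lem}

\begin{lem}\label{lem:large}
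For coprime $p,q\geq3$, there is a trivial system consisting of one arc such that every proper rational replacement along it that changes the tangle yields a knot $K$ with $b(K)>\min\{p,q\}$.
\end{lem}

We first deduce the theorem and then prove the lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By Proposition~\ref{prop:halves} and Lemma~\ref{lem:key}, $E(n)_K$ is a union of two traces. This proves the first assertion.

A two-bridge knot is a union of rational tangles of slopes $1/0$ and $r/s$, with $s$ odd. The tangles $r/s$ and $r/1$ join the same pairs of endpoints. The union of $1/0$ and $r/1$ is the unknot, and it forms a planar theta-curve with the core arc of the second tangle. This arc is a trivial system. Hence every two-bridge knot arises from a single arc. Lemma~\ref{lem:large} gives the last assertion.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
The first step is to put $K$ in bridge position with respect to the torus $\partial U$. Orient the arcs $\alpha_j$. Shrink the ball in which the $j$th replacement is made along $\alpha_j$, toward the terminal point of $\alpha_j$. This pulls a finger of the knot along $\alpha_j$. Afterwards, $K\cap U'$ consists of the long edges of thin bands $\beta_j\subset U'$ with cores $\alpha_j\cap U'$, so it is a trivial tangle. Let $\kappa_j^-,\kappa_j^+\subset\partial U$ be the initial and terminal short edges of $\beta_j$.

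Let $Q_j$ be the part of $U$ between two meridian disks on either side of the $j$th shrunken ball. Then $K\cap Q_j$ is a trivial 2-string tangle. Because the replacement is proper, one of its arcs, $K_j$, joins the two endpoints of $\kappa_j^+$. The other arc, $K_j'$, joins the two meridian disks. Outside the $Q_j$, the tangle $K\cap U$ follows $O$, except near the initial point of each $\alpha_j$. There it is interrupted, and its two ends turn radially out to the endpoints of $\kappa_j^-$.

Let $\Sigma$ be the meridian disk of $U$ at the initial point of $\alpha_1$. It misses $K$, meets $\kappa_1^-$ once, and misses all other short edges. Cutting $U$ along $\Sigma$ gives a ball, in which $K$ is a $2u$-string tangle. This tangle is trivial, because it is assembled from trivial tangles by gluing along disks that meet them in at most one point. Let $\Sigma_1,\dots,\Sigma_{2u}$ be disjoint bridge disks for it that miss $\Sigma$. Then $H=U-\nu(K)$ is a handlebody, and
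\[
\Sigma_1,\ \dots,\ \Sigma_{2u},\ \Sigma
\]
give a complete system of cocore disks. By Lemma~\ref{lem:bridge}, $Y$ is obtained from $H$ by attaching 2-handles.

The second step is to position $L_n$. Its three families of curves lie on different tori, so they can be moved independently. Place one inner meridian $m_i$ around each of the $2u$ arcs of $K\cap U$. Then $m_i$ meets $\Sigma_i$ once and misses the other cocore disks. In each $Q_j$, place one outer meridian around $K_j$ and one around $K_j'$. There are enough meridians because $u\leq n$, and we discard the unused ones.

Move the twisting of $\ell$ around $K$ into $U$, so that $\ell\cap U'$ consists of the long edges of parallel copies $\hat\beta_j$ of the $\beta_j$. These bands miss $\nu(K)$ and all the meridians. Denote their short edges by $\hat\kappa_j^\pm$. At this stage $\ell$ misses $\Sigma$.

The third step is to free the tip of each finger of $\ell$. Remove two open tubes from $Q_j$:
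\begin{itemize}
\item a tube around $K_j$ whose boundary lies between the innermost and middle tori;
\item a tube around $K_j'$ whose boundary lies between the middle and outermost tori.
\end{itemize}
What remains is a genus-two handlebody $G_j\subset Y$. The link meets $G_j$ in the two outer meridians and in a single arc $\ell_j\subset\ell$. This arc joins the endpoints of $\hat\kappa_j^+\subset\partial G_j$.

Bridge disks for $K_j$ and $K_j'$ give two disks that cut $G_j$ into a ball. Each of them meets one outer meridian once and misses the other. By an isotopy of the disks near $\partial G_j$, push their boundaries off the arc $\hat\kappa_j^+$. The disks may now meet $\ell_j$ many times. At each intersection point, slide $\ell$ over the outer meridian dual to that disk, along an arc in the disk. The slide takes place in $G_j$, removes that intersection point, and creates no new one.

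When all these points are removed, discard the outer meridians. The arc $\ell_j$ now lies in a ball in $Y$ that has $\hat\kappa_j^+$ on its boundary and contains no other part of the link. It can therefore be isotoped, fixing its endpoints, to $\hat\kappa_j^+$ with a small local knot tied in it.

The final step is to retract each finger across $\hat\beta_j$, from $\hat\kappa_j^+$ to $\hat\kappa_j^-$, carrying the local knot along. Push the resulting curve $w$ into $\Int H$, with the local knots away from $\Sigma$. Then $w$ meets $\Sigma$ exactly once, near $\hat\kappa_1^-$. The curves $m_i$ have not moved. By Section~\ref{exterior}, Lemma~\ref{lem:cancel} applies to the curves $m_1,\dots,m_{2u},w$ and the belt spheres given by $\Sigma_1,\dots,\Sigma_{2u},\Sigma$.
\end{proof}

For Lemma~\ref{lem:large} we use the tree of knot tunnels of Cho and McCullough. Let $N\subset\mathbb S^3$ be an unknotted genus-two handlebody. For a nonseparating disk $\tau\subset N$, let $K_\tau$ be the core of $N$ cut along $\tau$. The disk $\tau$ is \emph{primitive} exactly when $K_\tau$ is trivial. The pairs and triples of disjoint, nonisotopic, nonseparating disks, up to orientation-preserving diffeomorphisms of $(\mathbb S^3,N)$, are the vertices of a tree. Its edges are given by inclusion, and its root is the primitive triple. We need three facts from \cite[Sections 1 and 2, and Lemma 4.2]{CM}. The last rests on the tunnel leveling theorem of \cite{GST}.

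\begin{enumerate}
\item[(T1)] If a nonprimitive disk $\tau$ forms a triple with two primitive disks, then $K_\tau$ is a two-bridge knot.
\item[(T2)] The vertices containing a given disk span a subtree. For nonprimitive $\tau$, its vertex nearest the root is a triple $\{\lambda,\rho,\tau\}$, the \emph{principal vertex} of $\tau$. If $\{\rho,\tau,\tau'\}$ is a triple with $\tau'\neq\lambda$, then $\tau'$ is nonprimitive and this triple is its principal vertex.
\item[(T3)] If $\{\lambda,\rho,\tau\}$ is the principal vertex of a nonprimitive disk $\tau$, then $b(K_\tau)\geq b(K_\lambda)+b(K_\rho)-1$.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
Draw $T(p,q)$ on a torus in $U'$ parallel to $\partial U'$. Delete a short subarc and join the two ends radially to $O$. The resulting arc $\alpha$ is a trivial system. Hence a regular neighborhood $N$ of the theta-curve $O\cup\alpha$ is unknotted. One constituent knot of this theta-curve is $T(p,q)$.

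Let $\pi$ be the disk dual to $\alpha$, and let $\lambda,\rho$ be the disks dual to the two arcs of $O$, labeled so that $K_\rho=T(p,q)$. The disk $\pi$ is primitive, since $K_\pi=O$. Since $b(K_\rho)=\min\{p,q\}\geq3$, the disk $\rho$ is not primitive, and by (T1) neither is $\lambda$.

By (T2), every vertex on the path from the root to $\{\pi,\lambda,\rho\}$ contains a primitive disk. So the pair preceding this triple contains $\pi$, and the triple is the principal vertex of $\lambda$ or of $\rho$.

Cutting $N$ along $\lambda\cup\rho$ gives the ball in which the replacement is made. Let $\tau\neq\pi$ be the disk separating the two arcs of the new tangle. It is nonseparating in $N$, and $K=K_\tau$. By (T2), $\{\lambda,\rho,\tau\}$ is the principal vertex of $\tau$. As $b(K_\lambda)\geq2$, (T3) gives $b(K)\geq\min\{p,q\}+1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:2}}\label{proof2}

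Consider a $b$-bridge position of $K$. Write one of the two balls as $\Delta\times[-1,1]$, where $\Delta$ is a disk, so that it meets $K$ in $\{v_0,\dots,v_{b-1}\}\times[-1,1]$. Let $P=(\Delta\times\{0\})\cap Y$. Choose disjoint disks $\Delta_1,\dots,\Delta_k\subset\Int\Delta-\{v_0\}$ that divide the points $v_1,\dots,v_{b-1}$ into $k$ nonempty groups, and put $P'=P-\bigcup\Int\Delta_i$.

We say that $K$ has \emph{type $(b,k)$} if these choices can be made so that $Y$ is obtained from $P'\times[-1,1]$ by attaching 2-handles, away from the meridional annulus around $v_0$. By Lemma~\ref{lem:bridge}, every $b$-bridge position has type $(b,b-1)$.

\begin{thm}\label{thm:type}
If $K$ has type $(b,k)$ with $b\leq10n-2$ and $b+k\leq12n-3$, then $E(n)_K$ has a handle decomposition without 1- and 3-handles.
\end{thm}

For $k=b-1$ the hypothesis reads $b\leq6n-1$, and it allows larger $b$ as $k$ decreases. Torus knots lie at the other extreme.

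\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let $p=\min\{p,q\}$. Since $p+1\leq10n-1\leq12n-3$, it suffices to show that $K=T(p,q)$ has type $(p,1)$.

Place $K$ on $\partial U'$ so that it crosses the boundary of each meridian disk of $U'$ at $p$ points. Let $\Delta_1$ be one such disk. Push a short arc of $K$, around one point of $K\cap\partial\Delta_1$, into $U$, and push the rest of $K$ into $U'$. Extend $\Delta_1$ by the radial annulus in $U$ to a disk $\Delta$ bounded by $O$.

Now $K$ is a closed $p$-braid with axis $O$. Hence a product neighborhood $\Delta\times[-1,1]$ is one ball of a $p$-bridge position. The disk $\Delta_1$ contains all but one point of $K\cap\Delta$. The solid torus $U$ is a regular neighborhood of the annulus $\Delta-\Int\Delta_1$, and $K\cap U$ is a normal arc to this annulus. So $U-\nu(K)$ is $P'\times[-1,1]$, up to a collar. Since $K\cap U'$ is a trivial arc, Lemma~\ref{lem:bridge} shows that $K$ has type $(p,1)$.
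\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:type}]
Use the splitting $E(n)_K=X_1\cup C\cup X_2$ of Section~\ref{middle} with $m=b-1$. The hypotheses say that $m\leq10n-3$ and that there are at least $k$ cycles $e_i$. By an isotopy of $Y_0$, and after renumbering, we may assume that the boundary circle of $P$ around $v_j$ is the meridian $x_j$ for $j=0,\dots,m$. Then
\[
\Pi_i=(P\cap\Delta_i)\cup\bigcup_{v_j\in\Delta_i}R_j \qquad (i=1,\dots,k)
\]
are disjoint planar surfaces in $\partial X_1$. The boundary of $\Pi_i$ consists of $\partial\Delta_i$ and the $h_j$ with $v_j\in\Delta_i$.

The first step is to slide. Choose disjoint bands $\eta_i$ from $\partial\Delta_i$ to $e_i$. They run in $P'$ to $x_0\cap\Omega$ and then in $\Omega\cup f^{-1}(\Int\gamma_1)$, avoiding the annuli $R_j$ and the other attaching circles. For each $v_j\in\Delta_i$, choose an arc $\delta_j\subset\Pi_i\cup\eta_i$ from $h_j$ to $e_i$ that crosses $x_j$ once and misses the other annuli. Take these arcs to be disjoint. Slide $e_i$ over each such $h_j$, along a thin neighborhood of $\delta_j$ in $\Pi_i\cup\eta_i$. Let $w_i\subset\partial X_1$ be the resulting attaching circle, and let $g_j\subset\partial X_2$ be the new belt circle of $h_j$.

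The second step is to cancel the 1-handles of $X_1$. Consider the link $w_1\cup\dots\cup w_k$ by itself. The parallel copy of $h_j$ used in the slide can then be moved onto $h_j$. Removing the thin bands from $\Pi_i\cup\eta_i$ leaves a disk. Across this disk, $w_i$ is isotopic to the band sum of $e_i$ and $\partial\Delta_i$ along $\eta_i$. The $k$ disks are disjoint, so this is an isotopy of the whole link. By Lemma~\ref{lem:planar}, applied to $P'$, attaching these $k$ handles to $X_1$ gives a trace.

The final step is to cancel the 1-handles of $X_2$. By Lemma~\ref{lem:dual}, $g_j$ is a band sum along $\delta_j$ of $h_j^*$ and a knot in $f^{-1}(\Int\gamma_2)$. Pull $h_j^*$ across the annulus $R_j^*$ to a curve in $P$ parallel to $x_j$, shortening the band accordingly. By Lemma~\ref{lem:bridge}, $Y_0$ is obtained from $P\times[-1,1]$ by attaching 2-handles. So Lemma~\ref{lem:planar}, now applied to $P$, shows that attaching the $m$ handles along $g_1,\dots,g_m$ to $X_2$ gives a trace.

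After the slides, the $k$ handles with attaching circles $w_i$ and the $m$ handles with belt circles $g_j$ are distinct handles of one decomposition of $C$. Attach the former first and the latter last. Then $E(n)_K$ is the union of two traces and the remaining $12n-4-m-k$ 2-handles of $C$.
\end{proof}

\end{document}
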